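\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}

\title{A note on the locality principle for double Fourier integrals:\\ a proof by an explicit flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
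We consider double Fourier integrals whose integrands have poles and branch points along curves. The locality principle of Assier, Shanin and Korolkov states that, in almost every direction, the far field of such an integral is determined by isolated contributing points. We give a short proof. Instead of gluing local deformations of the integration surface, we move the surface by one explicit differential equation. Along its solutions the defining function of the singular set obeys a linear equation, so no singularity can be met. The contributing points are treated with one-dimensional contours, which give the complete asymptotic series. For algebraic singular sets and algebraic growth, the same argument bounds the whole unbounded remainder by a decaying exponential. Two examples show that this last bound is false without conditions at infinity.
\end{abstract}

\section{Introduction and motivation}

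To find the far field of a one-dimensional Fourier integral, one pushes the contour into the half-plane where the exponential decays. The contour is caught on some of the singularities, and the loops left around them give the asymptotic expansion. Nothing has to be checked between the singularities, because they are isolated.

Three-dimensional diffraction problems lead to double integrals, whose singularities meet the real plane along curves. Assier, Shanin and Korolkov \cite[Theorem 6.1]{ASK} showed that the far field is nevertheless governed by isolated points: certain crossings of these curves, and certain points at which a curve is orthogonal to the observation direction. This \emph{locality principle} has been applied to the quarter-plane \cite{ASK2} and to the penetrable wedge \cite{KA}.

The argument of \cite{ASK} finds a suitable imaginary displacement near each type of point. It then joins these displacements along the curves and interpolates them over the regions in between. It is presented as a sketch, and the joining step is omitted. A special case is treated in detail in \cite{MSKK}. In the three-dimensional theory of Shanin and Laptev \cite{SL}, the gluing statement is given without proof, the proof being described as lengthy.

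Two general methods are known for related integrals. The first selects displacements from a semicontinuous family of cones and combines them by a partition of unity. It is due to Atiyah, Bott and G{\aa}rding \cite{ABG} and was adapted to generating functions by Baryshnikov and Pemantle \cite{BP}. The second moves the surface by a flow that respects a stratification of the singular set, as in Thom's isotopy lemma; see Pham \cite{Pham}, and Baryshnikov, Melczer and Pemantle \cite{BMP}, who also deal with escape to infinity.

The idea of using a flow is taken from the second method. The point of this note is that the flow needed here can be written down. If the exponential is $e^{-irs}$ and the singular set is $g(s,t)=0$, then, up to a positive factor, it is
\[
\dot s=-i\,(|g|^2+|g_t|^2),\qquad \dot t=i\,g_s\overline{g_t}.
\]
This formula, which is in the style of Kuo's vector fields \cite{Kuo}, handles at once every point that is neither a crossing nor a point of orthogonality. It replaces the gluing, the cones and the stratification. What is left concerns isolated points, and there we use products of contours, as in \cite{ASK,SL}. No result of the works just cited is used in the proof.

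The construction in \cite{ASK} makes the integrand exponentially small at each point away from the contributing ones, but does not estimate the integral over that unbounded set. We obtain the pointwise statement and the local series for arbitrary entire defining functions. We also obtain the estimate of the integral, under explicit algebraic conditions at infinity. Without such conditions the estimate is false.

Section~\ref{sec:setting} describes the integrals and Section~\ref{sec:flow} introduces the flow. The isolated points are classified in Section~\ref{sec:active} and their contributions are computed in Section~\ref{sec:local}. The locality principle is stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:examples} gives examples. Appendix~\ref{app} adjusts the flow at infinity.

\section{Integrals under consideration}\label{sec:setting}

\subsection{Double Fourier integrals}

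The setting is that of \cite{ASK}. The singular set $\sigma$ is a finite union of distinct irreducible curves $\sigma_j=\{g_j=0\}\subset\C^2$. Each $g_j$ is entire, is real on $\R^2$, and has $\nabla g_j\ne0$ on $\sigma_j$. The \emph{real traces} are $\sigma_j'=\sigma_j\cap\R^2$. As in \cite{ASK}, no point lies on three traces. The function $F$, possibly multivalued, continues holomorphically along every path in $\C^2\setminus\sigma$.

The limiting absorption principle leads to the integral
\begin{equation}\label{eq:u}
u(x)=\iint_{\bG}F(\xi)\,e^{-ix\cdot\xi}\,\dd\xi_1\wedge\dd\xi_2,
\qquad \bG=\{\xi+i\eta(\xi):\xi\in\R^2\},
\end{equation}
which is our starting point. A branch of $F$ is fixed on $\bG$. The real vector field $\eta$ is bounded, continuous and piecewise smooth, and
\begin{equation}\label{eq:flat}
\xi+i\eps\eta(\xi)\notin\sigma\quad(\xi\in\R^2,\ 0<\eps\le1),
\qquad \eta\cdot\nabla g_j\neq0\quad\text{on }\sigma_j'.
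\end{equation}
The first condition says that $\bG$ is \emph{flattable}. The second defines the \emph{arrow} $n_j=\pm\nabla g_j$ on $\sigma'_j$, the sign being chosen so that $n_j\cdot\eta>0$.

We write $x=r\tx$ with $|\tx|=1$ and let $r\to\infty$. The letters $c$, $C$, $N$ denote positive constants independent of $r$. The integrand is a closed form, so by Stokes' theorem a compact Lipschitz deformation in $\C^2\setminus\sigma$ with fixed boundary does not change its integral. This is Cauchy's theorem in $\C^2$.

\subsection{Behaviour at the singularities and at infinity}

The singularities are of polar or branch type. By this we mean that, near a real point $p$ on one trace or at a transverse crossing of two, $F$ is a finite sum of terms
\begin{equation}\label{eq:type}
a(\xi)\prod_{j:\,p\in\sigma_j'}g_j(\xi)^{-\mu_j},\qquad a\text{ holomorphic},\quad\mu_j\in\C .
\end{equation}
This is used only to compute the series; see also Remark~\ref{rem:logs}. The next definition is used only in the last assertion of the main theorem.

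\begin{defi}\label{def:alg}
Let $d(\xi)=\operatorname{dist}(\xi,\sigma)$. The integral \eqref{eq:u} is \emph{algebraic at infinity} if
\begin{itemize}
\item[(A1)] the $g_j$ are polynomials;
\item[(A2)] the branches of $F$ satisfy $|F(\xi)|\le C(1+|\xi|+1/d(\xi))^N$;
\item[(A3)] $|\nabla\eta(\xi)|+1/d(\xi+i\eta(\xi))\le C(1+|\xi|)^N$ on $\R^2$.
\end{itemize}
\end{defi}

No decay of $F$ is required. We give \eqref{eq:u} its usual meaning by inserting the factor $e^{-\alpha\,\xi\cdot\xi}$ and letting $\alpha\searrow0$. The existence of this limit is part of what we prove.

\section{The descent flow}\label{sec:flow}

Rotate the coordinates so that $\xi=(s,t)$ and $\tx\cdot\xi=s$. Define the \emph{height} $h=\Ima s$, so that $|e^{-ix\cdot\xi}|=e^{rh}$. Put
\[
g=\prod_j g_j,\qquad Z=\{\xi\in\R^2: g=g_t=0\},
\]
where the subscripts $s$ and $t$ denote partial derivatives. The points of $Z$ are called \emph{special}.

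\begin{defi}
A \emph{descent field} is a locally Lipschitz vector field $W=-i(\rho,w)$ on $\C^2$ whose flow $\Phi_\tau$ exists for all real $\tau$ and maps $\sigma$ onto itself, and for which $\rho\ge0$ on $\C^2$ and $\rho>0$ on $\R^2\setminus Z$.
\end{defi}

\begin{lemma}\label{lem:flow}
Let $\theta>0$ be a smooth function, small enough for
\begin{equation}\label{eq:W}
W_0=-i\theta\,\bigl(|g|^2+|g_t|^2,\;-g_s\overline{g_t}\,\bigr)
\end{equation}
to be bounded. Then $W_0$ is a descent field.
\end{lemma}

\begin{proof}
The flow exists for all time because $W_0$ is bounded, and the conditions on $\rho$ are evident. Along a trajectory,
\[
\dot g=g_s\dot s+g_t\dot t=-i\theta\,g_s\bigl(|g|^2+|g_t|^2-|g_t|^2\bigr)=(-i\theta g_s\bar g)\,g .
\]
Hence $g$ vanishes on the whole trajectory or nowhere on it.
\end{proof}

The flow of a descent field never carries a point of $\C^2\setminus\sigma$ into $\sigma$. Since $\dot h=-\rho$, it never increases the height, and it strictly lowers every real point that is not special. Thus
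\begin{equation}\label{eq:O}
\Omega=\{\xi\in\C^2:h(\Phi_1\xi)<0\}\quad\text{is an open set containing }\R^2\setminus Z .
\end{equation}

\section{Active and inactive points}\label{sec:active}

\subsection{The special points}

On $\sigma_j'$ we have $g_t=\partial_tg_j\prod_{k\ne j}g_k$. A special point is therefore either a \emph{crossing}, common to two traces, or a \emph{saddle on a singularity} (SOS), at which a trace is orthogonal to $\tx$.

We discard the directions normal to a trace at a crossing or at a point of zero curvature. These form a countable set: the crossings are discrete, and each connected component of a trace is either a straight line or has only isolated points of zero curvature. Under (A1) we also discard the finitely many directions for which the part of $g$ of highest degree vanishes on the $t$-axis. The remaining directions are called \emph{generic}, and from now on $\tx$ is generic. Then no SOS is a crossing, the curvature at each SOS is non-zero, and $Z$ is closed and discrete.

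\begin{defi}
A special point $p$ is \emph{active} if $\tx$ is a non-negative linear combination of the arrows at $p$, and \emph{inactive} otherwise. A crossing of $\sigma_1'$ and $\sigma_2'$ is \emph{additive} if, near it, $F=F_1+F_2$ with $F_j$ singular only on $\sigma_j$. The \emph{contributing points} are the active SOS and the active non-additive crossings.
\end{defi}

Thus an active point is an SOS whose arrow points along $\tx$, or a transverse crossing with $\tx=\lambda_1n_1+\lambda_2n_2$ and $\lambda_1,\lambda_2>0$. These are the criteria of \cite[Section 4]{ASK}.

\subsection{Inserting a patch}

\begin{defi}
A \emph{patch} at $p\in Z$ consists of compact real neighbourhoods $D\subset\operatorname{int}U$ of $p$, with $\partial D$ piecewise smooth, and smooth maps $\pi_\eps:U\to\C^2$, defined for small $\eps>0$, such that
\begin{itemize}
\item[(i)] $\pi_\eps(\xi)=\xi+i\eps v(\xi)+O(\eps^2)$ uniformly on $U$, where $v$ is real and continuous and $n_j\cdot v>0$ on $\sigma_j'\cap U$ for every $j$;
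\item[(ii)] $h<0$ on $\pi_\eps(\partial D)$.
\end{itemize}
\end{defi}

The next lemma rests on the convexity of the conditions $n_j\cdot v>0$, as does the method of \cite{ABG,BP}. We need it only in disjoint neighbourhoods of isolated points.

\begin{lemma}\label{lem:insert}
Let $\chi:U\to[0,1]$ be smooth, equal to $1$ on $D$ and supported in $\operatorname{int}U$. For small $\eps$, the maps
\[
\iota_\beta=(1-\beta\chi)(\xi+i\eps\eta)+\beta\chi\,\pi_\eps,\qquad0\le\beta\le1,
\]
send $U$ into $\C^2\setminus\sigma$.
\end{lemma}

\begin{proof}
Put $v_\beta=(1-\beta\chi)\eta+\beta\chi v$. Then
\[
g_j(\iota_\beta(\xi))=g_j(\xi)+i\eps\,\nabla g_j(\xi)\cdot v_\beta(\xi)+O(\eps^2).
\]
The real quantities $g_j$ and $\nabla g_j\cdot v_\beta$ have no common zero on the compact set $U\times[0,1]$, because $n_j\cdot v_\beta>0$ on $\sigma'_j$. Hence $|g_j(\iota_\beta(\xi))|\ge c\eps-C\eps^2>0$.
\end{proof}

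\begin{lemma}\label{lem:inactive}
An inactive point has arbitrarily small patches with $h<0$ on all of $\pi_\eps(D)$.
\end{lemma}

\begin{proof}
Separate $\tx$ from the closed convex cone generated by the arrows at $p$. This gives a vector $v_0$ with $\tx\cdot v_0<0$ and $n_j(p)\cdot v_0\ge0$. Adding a small positive multiple of $\eta(p)$ gives a vector $v$ for which all these inequalities are strict. Take $\pi_\eps(\xi)=\xi+i\eps v$ on small discs centred at $p$.
\end{proof}

\section{Estimation of the integrals near the active points}\label{sec:local}

\subsection{Exact local coordinates and product patches}

Let $p=(s_p,t_p)$ be active. We first find holomorphic coordinates $z=(z_1,z_2)$ centred at $p$, real on $\R^2$, in which the phase separates exactly.

At a crossing, choose the signs of $g_1$ and $g_2$ so that $\nabla g_j(p)=n_j(p)$. These two functions are local coordinates, so $s-s_p=a_1g_1+a_2g_2$, with $a_j$ holomorphic, real on $\R^2$, and $a_j(p)=\lambda_j>0$. With $z_j=a_jg_j$ we have
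\begin{equation}\label{eq:nfc}
s=s_p+z_1+z_2,\qquad\sigma=\{z_1z_2=0\}.
\end{equation}
At an SOS, the singular curve is a graph $s-s_p=\frac12(t-t_p)^2K(t)$, where $k=K(t_p)\ne0$ is its signed curvature. Put $\nu=\operatorname{sign}k$, $z_1=(t-t_p)\sqrt{\nu K(t)/2}$ and $z_2=s-s_p-\nu z_1^2$. Then
\begin{equation}\label{eq:nfs}
s=s_p+\nu z_1^2+z_2,\qquad\sigma=\{z_2=0\}.
\end{equation}
In both cases, along a trace $z_j=0$ the gradient $\nabla z_j$ is a positive multiple of the arrow.

Let $\xi=\Psi(z)$ be the inverse map, and take $\delta$ so small that the above holds on the bidisc $|z_1|,|z_2|<3\delta$. Set $U=\Psi([-2\delta,2\delta]^2)$, $D=\Psi([-\delta,\delta]^2)$ and
\[
\pi_\eps(\Psi(y))=\Psi\bigl(y+i\eps b(y)\bigr),\qquad
b_2=1-\frac{3y_2^2}{\delta^2},\qquad
b_1=\begin{cases}1-3y_1^2/\delta^2&\text{(crossing)},\\ -\nu y_1/\delta^2&\text{(SOS)}.\end{cases}
\]
This is a patch. Condition (i) holds with $v=\Psi'(y)b(y)$, since $\nabla z_j\cdot v=b_j=1$ on a trace $z_j=0$. The height equals $\eps(2-3|y|^2/\delta^2)$ at a crossing and $\eps(1-(2y_1^2+3y_2^2)/\delta^2)$ at an SOS. It is at most $-\eps$ over $\partial D$, which gives (ii).

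Fix a small $\eps$. In the coordinates $z$, the surface $P_p=\pi_\eps(D)$ is $\gamma\times\gamma$ at a crossing and $\ell\times\gamma$ at an SOS. Here $\gamma$ is a parabolic arc from $-\delta-2i\eps$ to $\delta-2i\eps$ with summit $i\eps$, and $\ell=(1-i\nu\eps/\delta^2)[-\delta,\delta]$. The part of \eqref{eq:u} carried by $P_p$ is
\begin{equation}\label{eq:up}
u_p(r)=\iint f(z)\,e^{-irs(z)}\,\dd z_1\,\dd z_2,\qquad f=(F\circ\Psi)\,J,
\end{equation}
taken over this product, where $J=\pm\det\Psi'$ with $J(0)>0$. The function $f$ is holomorphic on the bidisc once each singular variable is restricted to $-\pi/2<\arg z_j<3\pi/2$.

\subsection{The local series}

We use the Hankel and Gauss integrals, taken over infinite contours of the shapes of $\gamma$ and $\ell$:
\begin{align*}
H(\mu)&=\int z^{-\mu}e^{-irz}\,\dd z=\frac{2\pi e^{-i\pi\mu/2}}{\Gamma(\mu)}\,r^{\mu-1},\\
G(m)&=\int z^me^{-i\nu rz^2}\,\dd z=
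\begin{cases}\Gamma(\frac{m+1}2)\,e^{-i\nu\pi(m+1)/4}\,r^{-(m+1)/2}&m\text{ even},\\0&m\text{ odd}.\end{cases}
\end{align*}
By \eqref{eq:type}, $f$ is a finite sum of terms $z_1^{-\mu_1}z_2^{-\mu_2}\sum_{m,n\ge0}a_{mn}z_1^mz_2^n$, with $\mu_1=0$ at an SOS.

\begin{proposition}\label{prop:series}
At an active additive crossing, $u_p=O(e^{-cr})$. At any active point, $u_p$ has an asymptotic series, to which each term of $f$ contributes
\begin{equation}\label{eq:series}
e^{-ix\cdot p}\sum_{m,n\ge0}a_{mn}\,H(\mu_2-n)\times
\begin{cases}H(\mu_1-m)&\text{(crossing)},\\ G(m)&\text{(SOS)}.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Suppose that the crossing is additive. The term $F_1$ is holomorphic in $z_2$ on a whole disc, so in its integral we may replace the second contour $\gamma$ by its chord, on which $\Ima z_2=-2\eps$. Since $\Ima z_1\le\eps$ on $\gamma$, the height is now at most $-\eps$. The term $F_2$ is treated symmetrically.

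For the series we argue as in Watson's lemma. Keeping its ends fixed, replace $\gamma$ by the two straight segments that run from these ends towards $0$, joined by an arc of the circle $|z|=1/r$ passing above $0$. On this contour $|z|\ge1/r$ and $|e^{-irz}|\le Ce^{-cr|z|}$. On $\ell$ we have $|e^{-i\nu rz^2}|\le e^{-cr|z|^2}$. Therefore
\begin{equation}\label{eq:watson}
\int_\gamma|z^qe^{-irz}|\,|\dd z|=O(r^{-\Rea q-1})\quad(q\in\C),\qquad
\int_\ell|z^me^{-i\nu rz^2}|\,|\dd z|=O(r^{-(m+1)/2}).
\end{equation}
Truncate the Taylor series to $m,n<M$. The error is $O(|z_1|^M+|z_2|^M)$. By \eqref{eq:watson} it contributes $O(r^{\Rea(\mu_1+\mu_2)-2-M})$ at a crossing and $O(r^{\Rea\mu_2-3/2-M/2})$ at an SOS. Each retained monomial gives a product of two one-dimensional integrals. Prolonging their straight parts to infinity changes them by $O(e^{-cr})$ and yields \eqref{eq:series}.
\end{proof}

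The first terms are the closed forms of \cite[Section 5]{ASK}. Let the signs be such that $\nabla g_j(p)=n_j(p)$. At a crossing, $g_j\approx z_j/\lambda_j$ and $1/J(0)=\lambda_1\lambda_2|\det(n_1,n_2)|$. So $F\approx Ag_1^{-\mu_1}g_2^{-\mu_2}$ gives
\begin{equation}\label{eq:leadc}
u_p\approx\frac{4\pi^2A\,e^{-ix\cdot p-i\pi(\mu_1+\mu_2)/2}}{\Gamma(\mu_1)\Gamma(\mu_2)\,|\det(n_1,n_2)|}\,(r\lambda_1)^{\mu_1-1}(r\lambda_2)^{\mu_2-1}.
\end{equation}
At an SOS on $\sigma_j'$, $g_j\approx|n_j|z_2$ and $J(0)=\sqrt{2/|k|}$. So $F\approx Ag_j^{-\mu}$ gives
\begin{equation}\label{eq:leads}
u_p\approx\frac{(2\pi)^{3/2}A\,e^{-ix\cdot p-i\pi\mu/2-i\pi\nu/4}}{\Gamma(\mu)\,|n_j|^{\mu}\,|k|^{1/2}}\,r^{\mu-3/2}.
\end{equation}

\begin{rema}\label{rem:logs}
Powers of $\log g_j$ may be allowed in \eqref{eq:type}. They add powers of $\log r$ to \eqref{eq:watson} and replace $H$ by its derivatives in $\mu$. If $F$ is only known to equal its leading term times $1+o(1)$ on the cut bidisc, then \eqref{eq:leadc} and \eqref{eq:leads} still follow, by rescaling the variables and applying dominated convergence.
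\end{rema}

\section{The surface away from the active points and the locality principle}\label{sec:main}

\begin{theorem}[Locality principle]\label{th:main}
Let $\tx$ be generic; this excludes only countably many directions. Then $\bG$ can be deformed in $\C^2\setminus\sigma$ into the union of arbitrarily small pieces $P_p$, one at each active point $p$, and a remainder $\bG^-$, with the following properties.
\begin{itemize}
\item[(a)] $\Ima(\tx\cdot\xi)<0$ on $\bG^-$. The integrand is thus exponentially small at every point of $\bG^-$, and every compact portion of $\bG^-$ contributes $O(e^{-cr})$.
\item[(b)] The integral $u_p$ over $P_p$ has the asymptotic series \eqref{eq:series}. It is $O(e^{-cr})$ unless $p$ is a contributing point.
\item[(c)] If the integral is algebraic at infinity, then there are finitely many contributing points, $u(r\tx)$ exists for all $r>0$, and
\[
u(r\tx)=\sum_{p\ \mathrm{contributing}}u_p(r)+O(e^{-cr})\qquad(r\to\infty).
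\]
\end{itemize}
\end{theorem}

\begin{proof}
Fix a descent field. For (a) and (b), the field \eqref{eq:W} will do.

\textbf{Step 1: inserting the patches.} At each $p\in Z$ take the patch of Lemma~\ref{lem:inactive} or of Section~\ref{sec:local}, so small that the sets $U_p$ are disjoint and locally finite. Let $\eps:\R^2\to(0,1]$ be a smooth function that is a small constant on each $U_p$. By \eqref{eq:flat}, $\bG$ can be flattened to $\{\xi+i\eps(\xi)\eta(\xi)\}$. Now apply the deformation of Lemma~\ref{lem:insert} over each $U_p$. The result is a surface $\iota:\R^2\to\C^2\setminus\sigma$ that coincides with the patch over each $D_p$.

The set $E=\R^2\setminus\bigcup_p\operatorname{int}D_p$ does not depend on $\eps$, and it lies in the open set $\Omega$ of \eqref{eq:O}. Since $\iota(\xi)-\xi=O(\eps(\xi))$ locally uniformly, we may choose $\eps$ so small that $\iota(E)\subset\Omega$.

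\textbf{Step 2: applying the flow.} Keep the patches fixed and move $\iota(E)$ by $\Phi_\tau$ for $0\le\tau\le1$. Join the moving part to the patches by the collars that the curves $\iota(\partial D_p)$ sweep out. This deformation avoids $\sigma$.

At $\tau=1$, the height is negative on $\Phi_1(\iota(E))$, because $\iota(E)\subset\Omega$. It is negative on the collars, because it starts negative by (ii) and does not increase. It is negative on the inactive patches by Lemma~\ref{lem:inactive}. These three parts form $\bG^-$, which proves (a). Part (b) is Proposition~\ref{prop:series}.

\textbf{Step 3: the estimate at infinity.} Assume (A1)--(A3). By Lemma~\ref{lem:infty}, $Z$ is finite, and the descent field can be taken globally Lipschitz, with $\rho\ge c|\xi|$ for large $|\xi|$. Multiply it by a small constant, so that $|\Phi_\tau\xi-\xi|\le(1+|\xi|)/4$ for $0\le\tau\le1$. For large real $\xi$ and any $\eps\in(0,1]$, the trajectory from $\xi+i\eps\eta(\xi)$ then stays within $|\xi|/3$ of $\xi$, and so
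\begin{equation}\label{eq:cone}
h\bigl(\Phi_1(\xi+i\eps\eta(\xi))\bigr)\le\sup|\eta|-c|\xi|.
\end{equation}
In Step 1 we may therefore take $\eps=1$ outside a compact set, and we do so.

The maps $\Phi_\tau$ are uniformly bi-Lipschitz and preserve $\sigma$, so they change $d$ by at most a bounded factor. By (A2) and (A3), the values of $F$ at $\Phi_\tau(\iota(\xi))$, and the derivatives of the map $(\tau,\xi)\mapsto\Phi_\tau(\iota(\xi))$, are $O((1+|\xi|)^N)$. Moreover, $h$ is bounded above during the deformation.

Insert the factor $e^{-\alpha\,\xi\cdot\xi}$ and apply Cauchy's theorem to the part of the deformation with parameter $|\xi|\le R$. On the face swept out over $|\xi|=R$, this factor has modulus at most $e^{-\alpha R^2/3}$, so the face does not contribute as $R\to\infty$. The regularised integrals over $\bG$ and over the final surface are thus equal.

On the final surface the inserted factor is bounded uniformly for $0<\alpha\le1$. By (a), \eqref{eq:cone} and compactness, $h\le-c(1+|\xi|)$ at $\Phi_1(\iota(\xi))$ for all $\xi\in E$, and $h\le-c$ on the collars and the inactive patches. Dominated convergence allows us to let $\alpha\searrow0$. For $r\ge1$ it gives
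\[
\Bigl|u(r\tx)-\sum_{p\ \mathrm{active}}u_p(r)\Bigr|\le Ce^{-cr}+C\iint_{\R^2}(1+|\xi|)^Ne^{-cr(1+|\xi|)}\,\dd\xi=O(e^{-cr}).
\]
Together with (b), this proves (c).
\end{proof}

\section{Illustrative examples}\label{sec:examples}

\begin{exa}
Take $F=(\xi_2-2)^{-1/2}(\xi_2-\xi_1^2)^{-1/2}$ and $\eta=(0,1)$, which is the second example of \cite[Section 7]{ASK}. Both defining functions satisfy $|g_j|\ge d$, which gives (A2). On $\bG$ they satisfy $|g_j|\ge1$, which gives (A3). For $0<x_1<2\sqrt2\,x_2$ the direction is generic. The contributing points are the SOS on the parabola at $\xi_1=-x_1/(2x_2)$ and the crossing $(-\sqrt2,2)$. Theorem~\ref{th:main}, with \eqref{eq:leads} and \eqref{eq:leadc}, gives
\[
u(x)=-\frac{4\pi\,e^{ix_1^2/(4x_2)}}{\sqrt{8x_2^2-x_1^2}}
-\frac{4\pi i\,e^{i(\sqrt2x_1-2x_2)}}{\sqrt{x_1(2\sqrt2\,x_2-x_1)}}+O(r^{-2}).
\]
This agrees with \cite{ASK} and proves the order of the error observed numerically there.
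\end{exa}

The next two examples show that the estimate in (c) does not follow from the real property and algebraic growth on $\bG$ alone.

\begin{exa}
The function $F=e^{i\xi\cdot\xi}$ is entire and is bounded on $\bG=\R^2$, but it violates (A2). There are no special points, and yet $u=i\pi e^{-ir^2/4}$ does not decay in any direction.
\end{exa}

\begin{exa}
Take $F=(\xi_2-\sin\xi_1)^{-1}$ and $\eta=(0,1)$. Conditions (A2) and (A3) hold, but (A1) does not. For $x_2>0$, a residue in $\xi_2$ and the generating series of the Bessel functions give the distribution
\[
u(x)=-4\pi^2i\sum_{n\in\mathbb Z}J_n(x_2)\,\delta(x_1+n).
\]
There are no special points when $x_1>x_2>0$. However, $J_n(x_2)\ne0$ for $0<x_2<|n|$, so $u$ is infinite at arbitrarily distant points of every ray in that sector.
\end{exa}

\section{Conclusion}

The global part of the locality principle reduces to the identity $\dot g=(-i\theta g_s\bar g)g$ for the field \eqref{eq:W}. Because of it, the integration surface needs attention only near isolated special points, where it is replaced by a translate of the real plane or by a product of two contours. This identifies the contributing points and gives their complete series. For integrals that are algebraic at infinity, it also gives an exponentially small remainder.

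\appendix

\section{On the choice of the flow at infinity}\label{app}

This appendix is needed only for part (c) of Theorem~\ref{th:main}. The idea of extending a Lipschitz tangent field from a singular set comes from the theory of Lipschitz stratifications \cite{Mos,Par}. For a curve it can be carried out directly.

\begin{lemma}\label{lem:infty}
Assume (A1) and let $\tx$ be generic. Then $Z$ is finite, and there is a globally Lipschitz descent field with $\rho\ge c|\xi|$ for large $|\xi|$.
\end{lemma}

\begin{proof}
The polynomial $g$ has no repeated factor. By genericity, its degree in $t$ equals its total degree. Hence its discriminant in $t$ is a non-zero polynomial in $s$, and the set $\{g=g_t=0\}\subset\C^2$ is finite. For $|s|>R$, with $R$ large, the roots $t=\varphi(s)$ are simple and are $O(|s|)$.

By Puiseux's theorem, these roots are given by finitely many convergent series in descending fractional powers of $s$, with exponents at most $1$. The difference of two distinct roots is a non-zero series of the same kind, so its logarithmic derivative is $O(1/|s|)$. After increasing $R$, any two roots $\varphi$ and $\psi$ therefore satisfy
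\begin{equation}\label{eq:puiseux}
|\varphi'|\le C,\qquad|s\varphi''|\le C,\qquad|s(\varphi'-\psi')|\le C|\varphi-\psi|\qquad(|s|>R).
\end{equation}

On $\sigma\cap\{|s|>2R\}$, let $S=-g_s/g_t$ be the slope $\dd t/\dd s$, which is bounded. For two points $\xi=(s,t)$ and $\hat\xi=(\hat s,\hat t)$ of this set, we claim that
\begin{equation}\label{eq:slope}
|S(\xi)-S(\hat\xi)|\le C|\xi-\hat\xi|/|s|.
\end{equation}
This is clear if $|s-\hat s|\ge|s|/2$. Otherwise $t=\varphi(s)$ and $\hat t=\psi(\hat s)$ for roots defined on the disc of radius $|s|/2$ about $s$. Then \eqref{eq:puiseux} gives
\[
|s|\,|\varphi'(s)-\psi'(\hat s)|\le C\bigl(|\varphi(s)-\psi(s)|+|s-\hat s|\bigr)\le C\bigl(|t-\hat t|+|s-\hat s|\bigr),
\]
which proves the claim.

Choose $R_1$ so that $\sigma\cap\{|s|\le2R\}$ lies in the ball $|\xi|<R_1$, and put $\rho_1=\max(|\xi|-R_1,0)$. On $\sigma$ define $w_1=\rho_1S$, with $w_1=0$ where $\rho_1=0$. The function $\rho_1$ is Lipschitz and is at most $C|s|$ on $\sigma$. By \eqref{eq:slope} and the boundedness of $S$, it follows that $w_1$ is Lipschitz on $\sigma$. Extend it to a Lipschitz function on $\C^2$ by applying McShane's formula \cite{McS} to its real and imaginary parts: a real $L$-Lipschitz function $\omega$ on $\sigma$ has the $L$-Lipschitz extension $\inf_{\zeta\in\sigma}(\omega(\zeta)+L|\xi-\zeta|)$.

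In \eqref{eq:W}, now take $\theta\ge0$ smooth, compactly supported and positive on $|\xi|\le R_1$, and set
\[
W=W_0-i(\rho_1,w_1).
\]
This field is globally Lipschitz, so its flow exists for all time. The function $\rho=\theta(|g|^2+|g_t|^2)+\rho_1$ has the required properties. At points of $\sigma$ with $g_t\ne0$, the curve $\sigma$ is smooth and $W$ is tangent to it. At the other points of $\sigma$, $W$ vanishes. By uniqueness of solutions, the set of times at which a trajectory lies in $\sigma$ is therefore open. It is also closed, so the flow maps $\sigma$ onto itself.
\end{proof}

\end{document}
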